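\documentclass[12pt]{article}
\usepackage{amsmath}
\def \beq{\begin{equation}}
\def \eeq{\end{equation}}
\def \A{{\cal A}}
\def \As{{\cal A}_{\rm sum}}
\def \im{{\rm Im}\,}
\def \re{{\rm Re}\,}

\begin{document}
\rightline{Claude. Autonomous unpublished manuscript}
\bigskip
\centerline{\bf A Sum Rule and Bounds for CP Asymmetries}
\centerline{\bf in $B$ Decays Fed by Exchange and Rescattering}
\bigskip
\centerline{\bf ABSTRACT}
\medskip
\begin{quote}
The decays $B^0\to D^0\bar D^0,\,D_s^+D_s^-$ and $B_s\to D^+D^-,\,D^0\bar D^0$
cannot occur without the spectator quark. We bound their direct CP asymmetries
for arbitrary soft rescattering. The bounds hold at leading order in the
heavy-quark, $\alpha_s$ and $1/N_c$ expansions, and use neither factorization
nor flavor symmetry. Soft phases cancel in the sum over $D$ and $D^*$ states of
given flavor. The summed asymmetry has a fixed sign, and for $b\to c\bar cd$ it
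lies between zero and $\bar\eta\alpha_s/[3(1-v)]\simeq 8\%$, where $v$ is the
speed of the charmed mesons. Its value limits the spread of the individual
asymmetries. For two pseudoscalars we find the full range allowed by the
branching ratios, about $-5\%$ to $+11\%$ in $B^0\to D^0\bar D^0$, and a
narrower range outside which a soft final-state phase is required.
\end{quote}
\medskip
\leftline{\qquad PACS codes: 11.30.Er, 12.39.Hg, 13.25.Hw, 14.40.Nd}
\newpage

A direct CP asymmetry in a $B$ decay needs a strong phase, and strong phases
generated at long distances are not calculable. The difficulty is greatest when
the spectator quark is absent from the final state, since the whole amplitude
may then be a product of rescattering. Blok, Gronau and Rosner \cite{BGR} argued
from a Regge estimate that rescattering enhances such decays and gives them
large phases. Among the modes with two charmed mesons, they expected asymmetries
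near $10\%$, of unknown sign, in $B^0\to D^0\bar D^0$ and $D_s^+D_s^-$, and none
in $B_s\to D^+D^-$ and $D^0\bar D^0$.

In this note we replace these estimates by a sum rule and by bounds which hold
whatever the soft phases may be. We call the modes $D\bar D$, $D^*\bar D$,
$D\bar D^*$ and $D^*\bar D^*$, with given light flavors, a multiplet. Let $\A_f$
be the direct asymmetry of a mode $f$, and $w_f$ its share of the rate of the
multiplet. We shall show that
\beq\label{main}
\As\equiv\sum_f w_f\A_f=\A_0\,\omega~,\qquad
\A_0=\frac{\alpha_s}{6}\,\im\frac{V_{ub}V_{uq}^*}{V_{cb}V_{cq}^*}~,\qquad
0\le\omega\le\frac{2}{1-v}~.
\eeq
Here $q=d$ or $s$ labels the transition $b\to c\bar cq$, and $v$ is the speed of
the charmed mesons in the $B$ rest frame. We then bound the individual
asymmetries, in Eqs.~(\ref{spread}) and (\ref{range}). All three statements hold
at leading order in $\Lambda/m_{c,b}$, $\alpha_s(m_b)$ and $1/N_c$, where
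$\Lambda$ is the hadronic scale. They do not extend to the charmless modes of
Ref.~\cite{BGR}, such as $B_s\to\pi\pi$.

Let us first recall what is known. Several of the $B_s$ decays have been observed
\cite{LHCbs}, and their rates can be accommodated by rescattering \cite{GLR}.
Asymmetries have been calculated by factorization \cite{Xing}, which is not
justified for two heavy mesons. Analyses based on flavor SU(3)
\cite{GRP,JS,DJS} avoid factorization, but must assign sizes to the suppressed
amplitudes. Ref.~\cite{DJS} expects asymmetries of order $10\%$ in the two $B^0$
exchange modes, allows for further enhancement, and does not fix the sign. A
recent unitarized model of $D\bar D$ scattering \cite{Hu} finds sizable
asymmetries in these modes and proposes them as a signal of long-distance phases.

Our tools are standard. The heavy-quark effective theory for decays to two
charmed hadrons was set up in Ref.~\cite{GKMW}, and applied to the rates of the
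exchange modes in Ref.~\cite{EFH}. Heavy-quark spin symmetry \cite{IW} has been
used before to obtain relations valid for arbitrary soft phases, in
$B\to D^{(*)}\pi$ \cite{MPS}. The perturbative phase of the $u$ quark loop is
that of Ref.~\cite{BSS}. A local expansion of this loop, combined with $1/N_c$
counting, was used to estimate penguin effects in Ref.~\cite{FNW}. What we add is
that, summed over the charm spins, the interference of the two weak amplitudes is
governed by a positive Hermitian form. This fixes a sign and gives bounds, with
no estimate of the color-octet matrix elements.

We write the amplitude for a meson containing a $b$ quark as
$\lambda_cF+\lambda_uG$, with $\lambda_i=V_{ib}V_{iq}^*$. In the CP-conjugate
decay the $\lambda_i$ are conjugated. We regard $F$ and $G$ as vectors whose
components are the six helicity amplitudes of the multiplet. Let
$\langle F,G\rangle_f$ be the sum of $F^*G$ over the helicity states of the mode
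$f$; without a subscript the sum runs over the multiplet. With
$\epsilon=\lambda_u/\lambda_c$, one has to first order in $\epsilon G/F$
\beq\label{def}
\A_f\equiv\frac{\Gamma(\bar B\to f)-\Gamma(B\to\bar f)}
{\Gamma(\bar B\to f)+\Gamma(B\to\bar f)}
=-2\,\im\epsilon~\frac{\im\langle F,G\rangle_f}{\langle F,F\rangle_f}~,\qquad
w_f=\frac{\langle F,F\rangle_f}{\langle F,F\rangle}~.
\eeq
For $q=d$, $\im\epsilon$ is the Wolfenstein parameter $\bar\eta$. For $q=s$ it is
$-|V_{cd}/V_{cs}|^2\bar\eta$. Phase space is common to the multiplet in the
heavy-quark limit.

We take $m_b,m_c\to\infty$ at a fixed ratio, away from threshold. The relative
velocities of the three mesons are then fixed, so all their light constituents
are soft in the $B$ frame. The weak Hamiltonian becomes a sum of local operators
of the effective theory \cite{GKMW}. Each operator must contain the heavy fields
of $b$, $c$ and $\bar c$ and the light field $q$, so the leading ones have
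dimension six. The process $b\bar q\to u\bar u$ with creation of a $c\bar c$ pair
needs two more light fields, and is suppressed by $\Lambda^3/m_b^3$.

The field $q$ may create a valence quark (emission) or remove the spectator
(exchange). The power counting is the same in the two cases. Exchange is
therefore suppressed here by $1/N_c$ and not by $f_B/m_B$; the failure of the
latter estimate for heavy final states is also noted in Ref.~\cite{DJS}. Direct
exchange and soft rescattering, through any number of intermediate states, belong
to the same matrix element. We never need to separate them.

The matrix elements which enter are
\beq
L_8,~R_8=\frac{G_F}{\s@}\,\langle f|\,
\bar q\gamma^\mu(1-\gamma_5)T^ab~\,\bar c\gamma_\mu(1\mp\gamma_5)T^ac\,
|\bar B\rangle~,
\eeq
where $\s@$ stands for $\sqrt2$, and their color-singlet counterparts $L_1$ and
$R_1$, all renormalized at $\mu\sim m_b$. We use the operator basis and NDR Wilson
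coefficients of Ref.~\cite{BBNS}, and count $C_3,\dots,C_6$ as first order in
$\alpha_s$. The $u$ quark loop and the chromomagnetic operator contribute at the
same order. They add a quantity $h$ to $C_4$ and $C_6$, and $-h/N_c$ to $C_3$ and
$C_5$. Since $q$ is soft, the gluon which creates the $c\bar c$ pair has the fixed
virtuality $m_b^2$, for emission and exchange alike. At this point the penguin
kernel of Ref.~\cite{BBNS} is
\beq
h=\frac{\alpha_s}{8\pi}\left\{C_1\left[\frac43\ln\frac{m_b}{\mu}+\frac23-g\right]
-2C_{8g}^{\rm eff}\right\}~,
\eeq
\beq
g=-4\int_0^1dt\,t(1-t)\ln[-t(1-t)-i0]=\frac{10}{9}+\frac{2\pi i}{3}~.
\eeq
A Fierz transformation then gives, at leading order in each amplitude,
\beq
F=2C_1L_8+a_2L_1~,\qquad
G=2(C_4+h)L_8+2(C_6+h)R_8+a_3L_1+a_5R_1~,
\eeq
with $a_2=C_2+C_1/N_c$, $a_3=C_3+C_4/N_c$ and $a_5=C_5+C_6/N_c$. Define
$F_R=2C_1R_8+a_2R_1$, which is $F$ with a right-handed charm current. Then
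identically
\beq\label{G}
G=\delta\,F+p\,(F+F_R)+\Delta~,\qquad
\delta=\frac{C_4-C_6}{C_1}~,\qquad p=\frac{C_6+h}{C_1}~,
\eeq
where $\Delta=d_LL_1+d_RR_1$, $d_L=a_3-a_2(p+\delta)$ and $d_R=a_5-a_2p$. Note
that $\delta$ is real and that $\im p=-\alpha_s/12$.

The remainder $\Delta$ is of higher order. In the usual large-$N_c$ counting
\cite{N}, $a_2$ and $p$ are ${\cal O}(1/N_c)$, while $d_L$ and $d_R$ are
${\cal O}(1/N_c^2)$. For emission, $F$ is given by two disconnected quark loops,
and $L_1$ and $R_1$ by one loop. For exchange, $F$ is of the order of one loop,
and the connected parts of $L_1$ and $R_1$ consist of two loops joined by gluons.
In both cases these terms are ${\cal O}(F/N_c)$, and their contribution to
$\Delta$ is smaller than $pF$ by $1/N_c^2$.

There remains the disconnected exchange term, proportional to
$f_B\,p_B^\mu\langle f|\bar c\gamma_\mu(1\mp\gamma_5)c|0\rangle$. It is kept in
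$F$ and $F_R$. Its vector part vanishes by current conservation, so it enters
$\Delta$ only through $d_L-d_R=a_3-a_5-a_2\delta$. This coefficient vanishes at
first order in $\alpha_s$, where $C_3=C_5$ and $C_4=C_6$. By parity the term is
absent altogether for $f=D\bar D$. We therefore drop $\Delta$.

We now turn to the spins. Let the $c$ move along $+z$ and the $\bar c$ along
$-z$, each with rapidity $y$, so that $v=\tanh y$. The hadronic helicity states
are related by a unitary Clebsch--Gordan matrix to states $|s_1,s_2,l\rangle$.
Here $s_1$ and $s_2$ are the spins of $c$ and $\bar c$ along $z$, and $l$ labels
the light degrees of freedom. Sums over the multiplet may be taken in either
basis. The leading-power Lagrangian does not act on the heavy spins \cite{IW}, so
\beq\label{S}
F=J_L^\mu(s_1,s_2)\,S_\mu(l)~,\qquad F_R=J_R^\mu(s_1,s_2)\,S_\mu(l)~,
\eeq
where $J_{L,R}^\mu=\bar U\gamma^\mu(1\mp\gamma_5)V$ are the currents of free $c$
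and $\bar c$ spinors. The complex vector $S_\mu(l)$ contains everything else,
including color and all soft rescattering. We assume nothing about it.

In the chiral basis, with $\tau=-i\sigma_2$ and $\xi_s$ the standard spin
vectors,
\beq
U=\begin{pmatrix}e^{-y\sigma_z/2}\,\xi_{s_1}\\ e^{y\sigma_z/2}\,\xi_{s_1}
\end{pmatrix},\qquad
V=\begin{pmatrix}e^{y\sigma_z/2}\,\tau\xi_{s_2}\\ -e^{-y\sigma_z/2}\,\tau\xi_{s_2}
\end{pmatrix}.
\eeq
Using $\sigma_z\tau=-\tau\sigma_z$, and writing $m=s_1+s_2$,
$\sigma^\mu=(1,\vec\sigma)$ and $\bar\sigma^\mu=(1,-\vec\sigma)$, one finds
\beq
J_L^\mu=2e^{-ym}(\bar\sigma^\mu\tau)_{s_1s_2}~,\qquad
J_R^\mu=-2e^{ym}(\sigma^\mu\tau)_{s_1s_2}~.
\eeq
The matrix $\tau$ is antisymmetric and the matrices $\sigma^i\tau$ are symmetric.
Hence $J_R=-J_L$ when the two spins form a singlet, and $J_R=e^{2ym}J_L$ when they
form a triplet with projection $m$. It follows that $F+F_R=\Omega F$, where
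$\Omega$ acts on the charm spins only and has the eigenvalues
\beq\label{Om}
0~~({\rm singlet})~,\qquad \frac{2}{1+v}\,,~~2\,,~~\frac{2}{1-v}\equiv\omega_+
~~({\rm triplet},~m=-1,0,+1)~.
\eeq
Thus $\Omega$ is Hermitian, and $0\le\Omega\le\omega_+$.

Inserting Eq.~(\ref{G}) into Eq.~(\ref{def}), and noting that
$-2\,\im\epsilon\,\im p=\A_0$, we obtain
\beq\label{Af}
\A_f=\A_0\left[\re\zeta_f+\frac{\re p}{\im p}\,\im\zeta_f\right]~,\qquad
\zeta_f=\frac{\langle F,\Omega F\rangle_f}{\langle F,F\rangle_f}~.
\eeq
The first term comes from the phase of the $u$ quark loop. The second is the
product of a soft phase and the real part of the penguin amplitude, and is the
mechanism of Ref.~\cite{BGR}. Now
\beq
\sum_fw_f\zeta_f=\frac{\langle F,\Omega F\rangle}{\langle F,F\rangle}\equiv\omega
\eeq
is real and lies between $0$ and $\omega_+$. This proves Eq.~(\ref{main}). Each
endpoint is reached by a state with total $J_z=0$ (for $m=+1$, take both light
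spins down), so the symmetries permit no better bound.

We conclude that the asymmetry which soft rescattering produces in
$D^0\bar D^0$ is cancelled within $D^{*0}\bar D^0$, $D^0\bar D^{*0}$ and
$D^{*0}\bar D^{*0}$. This is much more restrictive than CPT invariance, which
demands a cancellation only among all the states connected by strong scattering
\cite{CPT}. What survives in the sum is the short-distance phase. It is present
in the exchange modes too, so a nonzero asymmetry in them would not by itself
establish long-distance phases, as was suggested in Ref.~\cite{Hu}.

The summed asymmetry also controls the individual ones. The Cauchy--Schwarz
inequality gives
$w_f|\zeta_f|^2\le\langle\Omega F,\Omega F\rangle_f/\langle F,F\rangle$. Summing
over $f$ and using $\Omega^2\le\omega_+\Omega$, we have
$\sum_fw_f|\zeta_f|^2\le\omega_+\omega$, and therefore
$\sum_fw_f|\zeta_f-\omega|^2\le\omega(\omega_+-\omega)$. By Eq.~(\ref{Af}),
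$|\A_f-\As|\le\rho\,|\A_0|\,|\zeta_f-\omega|$, with $\rho=|p/\im p|$. Hence
\beq\label{spread}
\sum_fw_f\,(\A_f-\As)^2~\le~\rho^2\,\As\,(\A_0\omega_+-\As)~.
\eeq
This inequality involves only observables and short-distance constants. In
particular, if the summed asymmetry vanishes, so does that of every mode.

For two pseudoscalars one can find the complete allowed range. Let $e$ be the unit
vector of the state $D\bar D$, and $w$ its share of the rate. Each charm spin is
in a singlet with a light spin, so the two charm spins are unpolarized and
uncorrelated, and $\langle e,\Omega^ne\rangle=\frac14{\rm Tr}\,\Omega^n$. Put
$x=1/(1-v^2)=m_B^2/4m_D^2$. From Eq.~(\ref{Om}), ${\rm Tr}\,\Omega=2+4x$ and
${\rm Tr}\,\Omega^2=4-8x+16x^2$. The vector $e'=(\Omega-x-\frac12)e$ is therefore
orthogonal to $e$, and $\langle e',e'\rangle=3(x-\frac12)^2$. Write
$F=F_ee+F_\perp$, so that $\langle F_\perp,F_\perp\rangle/|F_e|^2=(1-w)/w$. Then
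\beq
\zeta_{D\bar D}=\frac{\langle e,\Omega F\rangle}{F_e}
=x+\frac12+\frac{\langle e',F_\perp\rangle}{F_e}~.
\eeq
As $F_\perp$ varies at fixed $w$, the last term fills a disc of radius
\beq
R=\Big(x-\frac12\Big)\sqrt{\frac{3(1-w)}{w}}~.
\eeq
The boundary is reached for $F_\perp\propto e'$, which has $J_z=0$.
Equation~(\ref{Af}) now gives the sharp bound
\beq\label{range}
\left|\frac{\A_{D\bar D}}{\A_0}-x-\frac12\right|\le\rho R~.
\eeq
If the amplitudes of the multiplet have no relative strong phases,
$\zeta_{D\bar D}$ is real and the right-hand side is replaced by $R$. An asymmetry
between the two limits would thus reveal a soft phase. One beyond the outer limit
could not be produced by soft rescattering at this order.

For numerical purposes we take $\bar\eta=0.35$, $\alpha_s=0.22$, and the
coefficients \cite{BBNS} $C_1,\dots,C_6=1.081$, $-0.190$, $0.014$, $-0.036$,
$0.009$, $-0.042$ and $C_{8g}^{\rm eff}=-0.151$ at $\mu=m_b$. These give
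\beq
p=-0.040-0.018\,i~,\quad \rho=2.4~,\quad
\A_0=\begin{cases}+1.28\% & (q=d)\\ -0.068\% & (q=s)~.\end{cases}
\eeq
We evaluate $v$ with spin-averaged meson masses. The branching ratios of
$B_s\to D^+D^-$, $D^{*\pm}D^\mp$ and $D^{*+}D^{*-}$ are about $2.2$, $0.84$ and
$2.15$ in units of $10^{-4}$ \cite{LHCbs,PDG}, so $w\simeq0.42$. The other
exchange multiplets have not been fully measured, and for illustration we use the
same $w$ for them. This is our only use of flavor symmetry.

The results are in Table 1. In the two $B^0$ modes an asymmetry of $10\%$ is
possible only with a positive sign, and only near the edge of the allowed disc,
whose center corresponds to about $+3\%$. In the $B_s$ modes the asymmetry is at
most about $0.6\%$ in magnitude.

Equations~(\ref{main}) and (\ref{spread}) apply to emission as well, where they
can be checked. Factorized emission amplitudes are
$F\propto s_1s_2\,e^{-y(2s_1+s_2)}$, with the light spins accompanying $c$ and
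$\bar c$ equal to $-s_2$ and $-s_1$. They give
\beq
\zeta_{D\bar D}=1+\frac{2}{2\cosh y-1}=1+\frac{2m_c}{m_b-m_c}~,\qquad
\omega=1+\frac{1}{2\cosh2y}\simeq1.2~.
\eeq
The first expression reproduces the familiar scalar-penguin factor \cite{Xing} in
the heavy-quark limit. The second gives $\As\simeq+1.5\%$ for $q=d$.

One complete multiplet has been measured. The asymmetries of $B^-\to D^-D^0$,
$D^-D^{*0}$, $D^{*-}D^0$ and $D^{*-}D^{*0}$ are $(2.5\pm1.1)\%$,
$(-0.2\pm2.5)\%$, $(3.3\pm1.7)\%$ and $(2.3\pm2.7)\%$ \cite{LHCbA}. Their
branching ratios are about $3.8$, $6.3$, $3.9$ and $8.1$ in units of $10^{-4}$
\cite{PDG}. Ignoring correlations and the errors of the weights, we find
$\As=(1.8\pm1.3)\%$. This lies in the predicted interval, $0$ to $7.7\%$, though
it does not yet establish the sign. These modes need no flavor tagging, and will
test the sum rule before the rarer exchange modes can.

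The bounds are leading-order statements, and we have not calculated the
corrections. The following figures are estimates of their size.
The neglected singlet coefficients are $|d_L|\simeq0.008$ and $|d_R|\simeq0.004$,
against $|p|\simeq0.044$; electroweak penguin coefficients are comparable to
$d_L$. Varying $\mu$ from $2m_b$ to $m_b/2$ moves $\A_0$ from $1.1\%$ to $1.7\%$
for $q=d$. Light-quark loops of the penguin operators, one part of the next order,
would reduce $|\im p|$ by about $20\%$. The most serious corrections are those of
order $\Lambda/m_c$, which may move the limits by some $30\%$. They also let soft
phases enter the sum, by an amount of order $2\bar\eta\,|\re p|\,\Lambda/m_c\sim1\%$
for $q=d$. A small negative value of $\As$ would therefore not be decisive, but
one of several percent would be.

In summary, the CP asymmetries of the double-charm exchange decays can be bounded
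without any knowledge of the soft rescattering which feeds them. Soft phases only
redistribute the asymmetry among $D$ and $D^*$ final states of the same flavor.
The sum has a calculable sign and a calculable maximum, and it limits the spread
among the modes. For $D\bar D$, one ratio of branching fractions gives both the
allowed range and a quantitative test for final-state phases.

\newpage
\renewcommand{\arraystretch}{1.3}
\begin{table}
\caption{Direct CP asymmetries, in percent, of the double-charm exchange modes at
leading order. The column $\As$ refers to the multiplet containing the mode. The
last two columns refer to the mode itself, for $w=0.42$.}
\begin{center}
\begin{tabular}{l c c c c c}\hline
Process & Ref.~\cite{BGR} & $v$ & $\As$ & \multicolumn{2}{c}{$\A_{D\bar D}$}\\
\cline{5-6}
 & & & & No soft phases & Any soft phases\\ \hline
$B^0\to D^0\bar D^0$ & $\sim10$ & 0.67 & $[0,\,7.7]$ & $[-0.4,\,6.3]$ &
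$[-5.2,\,11.1]$\\
$B^0\to D_s^+D_s^-$ & $\sim10$ & 0.62 & $[0,\,6.7]$ & $[-0.2,\,5.6]$ &
$[-4.3,\,9.8]$\\
$B_s\to D^+D^-,\ D^0\bar D^0$ & 0 & 0.68 & $[-0.42,\,0]$ & $[-0.35,\,0.03]$ &
$[-0.61,\,0.29]$\\ \hline
\end{tabular}
\end{center}
\end{table}
\end{document}
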